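\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\nab}{\nabla}
\newcommand{\pr}{\partial}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{A Short Construction of H\"older Continuous Active Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Isett and Vicol: if the symbol
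of a two-dimensional incompressible active scalar equation is not odd, then every
smooth, compactly supported function of mean zero is a weak-* limit of compactly
supported weak solutions of class $C^{1/9-}_{t,x}$. Our iterates are trigonometric
polynomials in space, and the induction carries only their degree and their sup
norms. The same proof gives the exponent $1/9$ in every dimension, provided the
values of the even part of the symbol span the whole space.
\end{abstract}

\section{Introduction}

We study the active scalar equation
\begin{equation}\label{eq:AS}
\pr_t\theta+\dv(\theta u)=0,\qquad u=T\theta,\qquad
\widehat{T\theta}(k)=m(k)\hat\theta(k),
\end{equation}
for a real function $\theta$ on $\R\times\T^d$, where $\T^d=(\R/2\pi\Z)^d$ and
$d\ge2$. The symbol $m:\R^d\setminus\{0\}\to\C^d$ is smooth and homogeneous of degree
zero, and it satisfies
\[
m(-\xi)=\overline{m(\xi)},\qquad \xi\cdot m(\xi)=0 .
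\]
Thus $u$ is real and divergence free. We only apply $T$ to functions of mean zero, so
the value $m(0)$ plays no role. A weak solution is a solution in the sense of
distributions. The standard example with an even symbol is the incompressible porous
media (IPM) equation, for which $m(\xi)=|\xi|^{-2}(\xi_1\xi_2,-\xi_1^2)$. The standard
example with an odd symbol is the surface quasi-geostrophic (SQG) equation.

Our purpose is to give a simple proof of the main theorem of Isett and Vicol
\cite[Theorem 1.1]{IV}.

\begin{thm}[Isett--Vicol]\label{thm:main}
Let $d=2$ and suppose that $m$ is not odd. Let $I$ be a nonempty open interval, and let
$f\in C_c^\infty(I\times\T^2)$ be real with $\frac{d}{dt}\int_{\T^2}f\,dx=0$. Then
there are weak solutions $\theta^{(n)}$ of \eqref{eq:AS} on $\R\times\T^2$, compactly
supported in $I\times\T^2$, such that
\[
\theta^{(n)},\ T\theta^{(n)}\in C^\alpha_{t,x}(\R\times\T^2)
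\quad\text{for every }\alpha<1/9,
\]
and $\theta^{(n)}\to f$ weak-* in $L^\infty$. In particular, there are nonzero
solutions of this regularity which vanish outside $I\times\T^2$.
\end{thm}

Bounded solutions with compact support in time were found earlier by C\'ordoba, Faraco
and Gancedo \cite{CFG} for IPM (see also \cite{Sz}), and by Shvydkoy \cite{Shv} for a
class of even symbols. Isett and Vicol reached H\"older continuity by adapting the
schemes developed for the Euler equations in \cite{DLS13,DLS14,Is}. Later work treats
forced equations \cite{DF} and stationary solutions of lower regularity \cite{Gi}.
Zhao \cite{Zh} proved an Onsager-type theorem for odd symbols by the Newton--Nash
iteration of Giri and Radu \cite{GR}, and sketched in an appendix its analogue for even
symbols in two and three dimensions. That method aims at the sharp exponent, which we
do not attempt to reach.

Our argument does not depend on the dimension, so we prove the following statement.

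\begin{thm}[Any Dimension]\label{thm:d}
Let $d\ge2$ and suppose that
\begin{equation}\label{eq:span}
\text{the vectors }\ m(\xi)+m(-\xi)=2\re m(\xi),\quad \xi\ne0,\ \text{ span }\R^d .
\end{equation}
Then the conclusions of Theorem~\ref{thm:main} hold on $\T^d$, again for every
$\alpha<1/9$.
\end{thm}

Theorem~\ref{thm:d} contains Theorem~\ref{thm:main}. Indeed, if $d=2$ and $m$ is not
odd, then $\re m\neq0$ on an open set, and hence at two non-parallel vectors. The two
values of $\re m$ are nonzero and perpendicular to these vectors, so they are linearly
independent. Under \eqref{eq:span}, the exponent obtained in \cite[Theorem 1.5]{IV} is
$1/(1+4d)$. As in \cite{IV}, an $h$-principle follows.

\begin{cor}\label{cor:h}
Assume \eqref{eq:span} and let $0<\alpha<1/9$. The weak-* closure in
$L^\infty(I\times\T^d)$ of the set of $C^\alpha_{t,x}$ solutions with compact support
in $I\times\T^d$ consists of all real $f\in L^\infty$ with $\int_{\T^d}f(t,x)\,dx=0$
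for almost every $t$.
\end{cor}

\subsection{Difficulties and new ideas}

In \cite{IV} the components of the error are removed one at a time, at different
frequencies. The induction there involves three energy levels, together with bounds
for spatial and advective derivatives of the velocity and of each part of the error.
Propagating these bounds requires mollification in space and along the flow, an
expansion of $T$ on waves with nonlinear phase, and estimates for second advective
derivatives. Most of the proof is devoted to these tasks.

Our observation is that none of them is needed for the exponent $1/9$. We remove all
components of the error in one step, using waves which act at different times. The
amplitudes depend only on time averages of the error, so the error needs no regularity
in time. Every iterate has bounded spatial frequency, so Bernstein's inequality
supplies the spatial derivatives. Each wave is a frequency projection of an exact
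solution of a linear transport equation, and we differentiate that solution only once.
As a result, \emph{the inductive hypothesis contains no derivative bounds}.

The individual devices have all appeared before. From \cite{IV} we take the relaxed
equation, the constant shift which makes the amplitudes positive, the frequency
projection of the waves, and the cancellation of self-interaction by
$\xi\cdot m(\xi)=0$. Transport by the coarse flow over short times comes from
\cite{Is,BDIS}. Fast temporal profiles compensated by a time corrector are due to
Cheskidov and Luo \cite{CL}, and are used to separate directions in \cite{GR,Zh}. The
closest precedent for our treatment of time is the work of Bru\`e, Colombo and Kumar
\cite{BCK}, adapted to SQG in \cite{BJN}. In those papers moving vortices act one at a
time, their parameters are set by time averages of the error, and a corrector absorbs
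the remainder. Iterates of bounded frequency are used for SQG in \cite{BSV,CKL}, and
the rate $\|R\|\mapsto\|R\|^{3/2}$ for the error occurs in \cite{DLS14}. What we add is
the combination of these devices in Lemma~\ref{lem:main}. No result from these papers
is used in the proof.

\subsection{Outline of the Paper}

Section~\ref{sec:outline} explains the choice of parameters. The Main Lemma is stated
in Section~\ref{sec:lemma} and proved in Sections~\ref{sec:mult}--\ref{sec:stress}. We
iterate it in Section~\ref{sec:proof}, and deduce Corollary~\ref{cor:h} in
Section~\ref{sec:cor}.

\subsection{Notation}

We write $\|\cdot\|$ for the sup norm, and $\nab$ for the spatial gradient. The dot
product on $\C^d$ is bilinear. The \emph{spectrum} of a function is the set of
$k\in\Z^d$ at which its spatial Fourier coefficient is not identically zero. The
function has \emph{frequency at most} $\La$ if its spectrum lies in $\{|k|\le\La\}$.
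Constants implicit in $\les$ and $O(\cdot)$ depend only on $d$ and $m$.

\section{Basic Technical Outline}\label{sec:outline}

This section is only motivation. Suppose that $\theta$ solves \eqref{eq:AS} up to an
error $\dv R$, where $\|R\|\le r^2$, and that $\theta$ and $R$ have frequency at most
$\La$. A wave $2a\cos(\la\xi\cdot x)$ of amplitude $a\approx r$ produces the mean flux
$a^2(m(\xi)+m(-\xi))$. By \eqref{eq:span}, $d$ such fluxes can cancel $R$ up to a
constant vector. Waves in different directions would interfere, so we switch them on
in turn within each time interval of length $\tau$. They then cancel only the average
of $R$ over the interval. The remainder has mean zero in time, and integrating its
divergence gives a corrector of size $\tau\La r^2$.

The velocity deforms each wave by a relative amount $\tau\La$, which produces a further
error of size $\tau\La r^2$. Switching the waves on and off costs $r/(\tau\la)$ after
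we invert the divergence. The new error therefore has size
\[
\tau\La r^2+\frac{r}{\tau\la},
\]
which is of order $r^3$ when $\tau=r/\La$ and $\la=\La/r^3$. One step thus replaces
$(r,\La)$ by $(r^{3/2},\La r^{-3})$ and preserves the relation $\La=r^{-6}$. The wave of
amplitude $r$ has frequency $r^{-9}$, which accounts for the exponent $1/9$.

\section{The Main Lemma}\label{sec:lemma}

We assume \eqref{eq:span} from now on. By continuity and homogeneity, we may fix
$\xi^{(1)},\dots,\xi^{(d)}\in\Z^d\setminus\{0\}$ such that the vectors
\[
A_j=2\re m(\xi^{(j)}),\qquad j=1,\dots,d,
\]
form a basis of $\R^d$.

\begin{defn}
A \emph{scalar-stress field} is a smooth pair
$(\theta,R):\R\times\T^d\to\R\times\R^d$ such that $\theta$ has spatial mean zero and
\begin{equation}\label{eq:SS}
\pr_t\theta+\dv(\theta\,T\theta)=\dv R .
\end{equation}
\end{defn}

\begin{lem}[The Main Lemma]\label{lem:main}
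There is a constant $C_0\ge1$, depending only on $d$ and $m$, with the following
property. Let $0<r\le1/2$ and $\La\ge1$, and let $J$ be a compact interval of length
at least $1$. Let $(\theta,R)$ be a scalar-stress field supported in $J\times\T^d$, of
frequency at most $\La$, with
\[
\|\theta\|+\|T\theta\|\le1,\qquad \|R\|\le r^2 .
\]
Then there is a scalar-stress field $(\theta',R')$ supported in $J\times\T^d$, of
frequency at most $C_0r^{-3}\La$, with
\begin{equation}\label{eq:newR}
\|R'\|\le C_0r^3 .
\end{equation}
The increment $h=\theta'-\theta$ satisfies
\begin{gather}
\|h\|+\|Th\|\le C_0r,\qquad h=\dv F\ \text{ with }\ \|F\|\le C_0r/\La,\label{eq:h0}\\
\|\nab_{t,x}h\|+\|\nab_{t,x}Th\|\le C_0r^{-2}\La .\label{eq:h1}
\end{gather}
\end{lem}

\section{A Lemma on Fourier Multipliers}\label{sec:mult}

For $\sigma\in C_c^\infty(\R^d)$ and $\la>0$, let $\sigma(D/\la)$ be the multiplier on
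$\T^d$ with symbol $\sigma(k/\la)$. If $K$ is the Schwartz function with
$\sigma(\xi)=\int K(y)e^{-i\xi\cdot y}dy$, then
\begin{equation}\label{eq:kernel}
\sigma(D/\la)w(x)=\int_{\R^d}K(y)\,w(x-y/\la)\,dy .
\end{equation}
In particular, $\sigma(D/\la)$ is bounded in the sup norm, uniformly in $\la$. Symbols
may be vector or matrix valued. Part (b) below is an elementary substitute for the
Microlocal Lemma of \cite{IV}, and parts (a) and (c) are standard.

\begin{lem}\label{lem:mult}
Let $w$ and $u$ be a smooth function and a smooth vector field on $\T^d$.
\begin{enumerate}
\item[(a)] Let $S$ be a multiplier which annihilates constants, and whose symbol is
smooth away from $0$ and homogeneous of degree $s$. Let $\mu>0$. Then
$\|Sw\|\le C_S\,\mu^s\|w\|$ if $s=1$ and $w$ has frequency at most $\mu$, and also if
$s=-1$ and $w$ has spectrum in $\{|k|\ge\mu\}$.
\item[(b)] $\|\sigma(D/\la)w-\sigma(\xi)w\|\le C_\sigma\la^{-1}\|\nab w-i\la\xi w\|$
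for every $\xi\in\R^d$.
\item[(c)] $\|u\cdot\nab\,\sigma(D/\la)w-\sigma(D/\la)(u\cdot\nab w)\|
\le C_\sigma\la^{-1}\|\nab u\|\,\|\nab w\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\varsigma$ be the symbol of $S$. Take a smooth $\chi$, supported in
$\{1/2\le|\xi|\le2\}$, with $\sum_{j\in\Z}\chi(2^{-j}\xi)=1$ for $\xi\ne0$. Then
$Sw=\sum_j2^{js}(\varsigma\chi)(D/2^j)w$, and the $j$th term is at most
$C2^{js}\|w\|$. Only the terms with $2^j\le2\mu$ contribute in the first case, and only
those with $2^j\ge\mu/2$ in the second. Sum the geometric series.

(b) By \eqref{eq:kernel}, the difference equals
$\int K(y)e^{-i\xi\cdot y}\,[\,e^{i\xi\cdot y}w(x-y/\la)-w(x)\,]\,dy$. The derivative
of $s\mapsto e^{is\xi\cdot y}w(x-sy/\la)$ has modulus at most
$\la^{-1}|y|\,\|\nab w-i\la\xi w\|$, so the bracket obeys the same bound.

(c) The difference equals $\int K(y)\,(u(x)-u(x-y/\la))\cdot\nab w(x-y/\la)\,dy$.
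\end{proof}

We will apply (a) to $\nab$, $\dv$, $\nab T$, $T\dv$ and $\nab\Delta^{-1}$.

\section{The Construction}\label{sec:construction}

Let $(\theta,R)$ be as in Lemma~\ref{lem:main}, and put $u=T\theta$ and
$D_t=\pr_t+u\cdot\nab$. Lemma~\ref{lem:mult}(a) gives
$\|\nab\theta\|+\|\nab u\|\les\La$. Set $\la=\lceil r^{-3}\La\rceil$, and divide $J$
into $\lceil |J|\La/r\rceil$ equal intervals $J_p=[t_p,t_p+\tau]$. Then
\begin{equation}\label{eq:par}
\tfrac12r\le\tau\La\le r,\qquad \La\le r^3\la\le2\La,\qquad \La\le\la/8 .
\end{equation}
Fix real functions $g_1,\dots,g_d\in C_c^\infty((0,1))$ with disjoint supports and
$\int g_j^2=1$, and let $g_{p,j}(t)=g_j((t-t_p)/\tau)$. All sums below run over the
pairs $(p,j)$, and we usually omit these indices. Since the $g_{p,j}$ have disjoint
supports, \emph{at any given time at most one term of such a sum is nonzero}.

\subsection{The amplitudes and the time corrector}

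Define real functions $c_{p,j}(x)$ by
\begin{equation}\label{eq:c}
-\frac1\tau\int_{J_p}R(t,x)\,dt=c_{p,1}(x)A_1+\dots+c_{p,d}(x)A_d .
\end{equation}
They have frequency at most $\La$, and $\|c_{p,j}\|\le Mr^2$ for a constant $M$
depending only on the basis. Define the amplitudes
\[
a_{p,j}(x)=\big((M+1)r^2+c_{p,j}(x)\big)^{1/2}.
\]
By Lemma~\ref{lem:mult}(a), they satisfy
\begin{equation}\label{eq:a}
r\le a\les r,\qquad \|\nab (a^2)\|\les\La r^2,\qquad \|\nab a\|\les\La r .
\end{equation}
The time corrector is
\[
\psi=\dv V,\qquad
V(t,x)=-\int_{-\infty}^t\Big(R+\sum g_{p,j}^2\,c_{p,j}A_j\Big)(s,x)\,ds .
\]
The integrand is smooth, is supported in $J\times\T^d$, and has size $O(r^2)$. By
\eqref{eq:c}, its integral over each $J_p$ is zero. Hence $V$ is smooth, is supported
in $J\times\T^d$, and has size $O(\tau r^2)$. It also has frequency at most $\La$, so
\begin{equation}\label{eq:psi}
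\|V\|\les r^3/\La,\qquad \|\psi\|+\|T\psi\|\les r^3 .
\end{equation}
Since $a^2-c$ is constant, we have
\begin{equation}\label{eq:psieq}
\pr_t\psi+\dv R=-\dv\sum g^2a^2A .
\end{equation}

\subsection{The shape of the waves}

Let $w_{p,j}$ be the smooth solution of the linear transport equation
\begin{equation}\label{eq:w}
D_tw_{p,j}=0,\qquad w_{p,j}(t_p,x)=a_{p,j}(x)\,e^{i\la\xi^{(j)}\cdot x}.
\end{equation}
Fix $\eta\in C_c^\infty(\{|\zeta|<1/2\})$ with $\eta(0)=1$, let
$\eta_j(\zeta)=\eta(\zeta-\xi^{(j)})$, and define
\[
W_{p,j}=\eta_j(D/\la)\,w_{p,j},\qquad \Theta=\sum g\,(W+\overline W),\qquad
\theta'=\theta+\Theta+\psi .
\]
The spectrum of $W_{p,j}$ lies in the ball
\begin{equation}\label{eq:ball}
|k-\la\xi^{(j)}|\le\la/2,
\end{equation}
on which $|k|\ge\la/2$. Thus $\theta'$ is smooth and real, has mean zero, and is
supported in $J\times\T^d$.

\subsection{The error terms}

Put $U=T\Theta=\sum g\,(TW+\overline{TW})$. Because the cutoffs have disjoint supports,
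\[
\Theta U=\sum g^2\,2\re\big(\overline W\,TW\big)+\sum g^2\,2\re\big(W\,TW\big).
\]
The fields $u$, $U$ and $TW$ are divergence free. Expanding the product
$\theta'\,T\theta'$ and using \eqref{eq:SS} and \eqref{eq:psieq}, we obtain
\begin{equation}\label{eq:neweq}
\pr_t\theta'+\dv(\theta'\,T\theta')=\dv(R_S+R_C)+H,
\end{equation}
where
\begin{align*}
R_S&=\sum g^2\big(2\re(\overline W\,TW)-a^2A\big),\\
R_C&=\psi\,T\theta'+(\theta+\Theta)\,T\psi,\\
H&=D_t\Theta+U\cdot\nab\theta+\sum g^2\,2\re(TW\cdot\nab W).
\end{align*}
By \eqref{eq:ball}, the first two terms of $H$ have spectrum in
$\{|k|\ge\la/2-\La\}$. The spectrum of the last term lies within distance $\la$ of the
points $\pm2\la\xi^{(j)}$. Therefore $H$ has spectrum in $\{|k|\ge\la/4\}$, and
$(\theta',R')$ is a scalar-stress field if we set
\begin{equation}\label{eq:Rdef}
R'=R_S+R_C+\nab\Delta^{-1}H .
\end{equation}
Each term of $R'$ is supported in $J\times\T^d$. The functions $\theta$, $u$, $\psi$
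and $a^2$ have frequency at most $\La$, and $W$ has frequency $O(\la)$. Hence $\theta'$
and $R'$ have frequency $O(\la)=O(r^{-3}\La)$, as required.

\section{Basic Estimates for the Construction}\label{sec:basic}

\begin{lem}[Wave Estimates]\label{lem:wave}
Fix $(p,j)$ and write $\xi=\xi^{(j)}$. On $J_p\times\T^d$ we have
\begin{gather}
\|w\|+\|W\|+\|TW\|\les r,\qquad \big\||w|^2-a^2\big\|\les r^3,\label{eq:w1}\\
\|W-w\|+\|TW-m(\xi)w\|+\la^{-1}\|\nab W-i\la\xi W\|\les r^2,\label{eq:w2}\\
\|D_tW\|\les\La r .\label{eq:w3}
\end{gather}
\end{lem}

\begin{proof}
By homogeneity, $TW=(m\eta_j)(D/\la)w$, and $m\eta_j\in C_c^\infty$ because $\eta_j$
vanishes near $0$. Transport preserves the sup norm of $w$, so the first bound in
\eqref{eq:w1} follows from \eqref{eq:a} and \eqref{eq:kernel}. The function $|w|^2-a^2$
vanishes at time $t_p$, and $D_t(|w|^2-a^2)=-u\cdot\nab(a^2)=O(\La r^2)$. Integrating
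along trajectories gives the second bound, since $\tau\La\le r$.

Let $z=\nab w-i\la\xi w$. Differentiating \eqref{eq:w}, we find
\[
D_tz_l=-\pr_lu\cdot(z+i\la\xi w),\qquad z(t_p,x)=e^{i\la\xi\cdot x}\,\nab a(x).
\]
As $\tau\|\nab u\|\les r\le1$, Gr\"onwall's inequality along trajectories yields
\[
\|z\|\les\|\nab a\|+\tau\|\nab u\|\,\la r\les\La r+\la r^2\les\la r^2 .
\]
Lemma~\ref{lem:mult}(b), with $\sigma=\eta_j$ and with $\sigma=m\eta_j$, now bounds the
first two terms in \eqref{eq:w2}. For the third, note that
$\nab W-i\la\xi W=\eta_j(D/\la)z$.

Finally, $\|\nab w\|\le\|z\|+\la|\xi|\,\|w\|\les\la r$ and
$\pr_tW=-\eta_j(D/\la)(u\cdot\nab w)$. Thus Lemma~\ref{lem:mult}(c) gives
$\|D_tW\|\les\la^{-1}\cdot\La\cdot\la r$, which is \eqref{eq:w3}.
\end{proof}

By \eqref{eq:w1} we have $\|\Theta\|+\|U\|\les r$. Together with \eqref{eq:psi}, this
gives $\|h\|+\|Th\|\les r$ for $h=\Theta+\psi$. Moreover, $h=\dv F$ with
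$F=V+\nab\Delta^{-1}\Theta$, and $\|F\|\les r^3/\La+r/\la\les r/\La$ by
Lemma~\ref{lem:mult}(a). This proves \eqref{eq:h0}.

\section{Estimates for the New Stress}\label{sec:stress}

We show that each term of \eqref{eq:Rdef} is $O(r^3)$.

\paragraph{The stress term.} By \eqref{eq:w1} and \eqref{eq:w2},
\[
2\re(\overline W\,TW)=|w|^2\,2\re m(\xi)+O(r^3)=a^2A+O(r^3).
\]
Hence $\|R_S\|\les r^3$.

\paragraph{The corrector term.} Since $T\theta'$ and $\theta+\Theta$ are $O(1)$, the
bound \eqref{eq:psi} gives $\|R_C\|\les r^3$.

\paragraph{The high frequency term.} By \eqref{eq:w1}, \eqref{eq:w3} and
\eqref{eq:par},
\[
\|D_t\Theta\|+\|U\cdot\nab\theta\|\les r/\tau+\La r\les\La\le\la r^3 .
\]
For the self-interaction we use $\xi\cdot m(\xi)=0$ to write
\[
TW\cdot\nab W=TW\cdot(\nab W-i\la\xi W)+i\la W\,\xi\cdot(TW-m(\xi)w).
\]
Both terms are $O(\la r^3)$ by \eqref{eq:w1} and \eqref{eq:w2}. So
$\|H\|\les\la r^3$, and Lemma~\ref{lem:mult}(a) gives
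$\|\nab\Delta^{-1}H\|\les r^3$. This proves \eqref{eq:newR}.

\medskip
It remains to check \eqref{eq:h1}. Subtracting the equations for $\theta$ and $\theta'$
gives
\[
\pr_th=\dv G,\qquad G=R'-R-h\,T\theta'-\theta\,Th .
\]
Both $h$ and $G$ have size $O(r)$ and frequency $O(\la)$. By Lemma~\ref{lem:mult}(a),
each of $\nab h$, $\nab Th$, $\dv G$ and $T\dv G$ is $O(\la r)=O(r^{-2}\La)$. Taking
$C_0$ larger than all the implicit constants completes the proof of
Lemma~\ref{lem:main}.\qed

\section{Proof of the Main Theorem}\label{sec:proof}

We prove Theorem~\ref{thm:d}, and with it Theorem~\ref{thm:main}. Define
$r_q=C_0^{-1}4^{-(3/2)^q}$ for $q\ge0$. Since $(3/2)^q\ge1+q/2$, we have
\begin{equation}\label{eq:rq}
r_{q+1}^2=C_0r_q^3,\qquad \sum_{q\ge0}C_0r_q\le\frac12 .
\end{equation}

\subsection{The Base Case}

Choose a compact interval $J\subset I$ of positive length such that $f$ is supported in
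$J\times\T^d$. The mean of $f$ is constant in time, and hence zero. Let $f_n$ be the
partial sum of the spatial Fourier series of $f$ over $|k|\le n$, and let
\[
E_n=\nab\Delta^{-1}\pr_tf_n+f_n\,Tf_n .
\]
Then $(f_n,E_n)$ is a scalar-stress field supported in $J\times\T^d$, of frequency at
most $2n$. The Fourier coefficients of $f$ and $\pr_tf$ decay rapidly, uniformly in
$t$. So $f_n\to f$ uniformly, and $f_n$, $Tf_n$ and $E_n$ are bounded uniformly in $n$.

For $\kappa>0$, the map $\theta(t,x)\mapsto\kappa\,\theta(\kappa t,x)$ preserves
\eqref{eq:AS}, H\"older regularity and weak-* convergence, as does its inverse.
Applying it to $f$ multiplies $\|f_n\|$ and $\|Tf_n\|$ by $\kappa$, multiplies
$\|E_n\|$ by $\kappa^2$, and replaces $J$ and $I$ by $\kappa^{-1}J$ and
$\kappa^{-1}I$. Fixing one small $\kappa$, we may therefore assume that
\[
|J|\ge1,\qquad \|f_n\|+\|Tf_n\|\le\tfrac12,\qquad \|E_n\|\le r_0^2
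\qquad\text{for all }n\ge1 .
\]

\subsection{The Iteration}

Fix $n$. Let $(\theta_0,R_0)=(f_n,E_n)$, $\La_0=2n$ and
$\La_{q+1}=C_0r_q^{-3}\La_q$. Repeated application of Lemma~\ref{lem:main} with
$(r,\La)=(r_q,\La_q)$ gives scalar-stress fields $(\theta_q,R_q)$ supported in
$J\times\T^d$, of frequency at most $\La_q$, with
\[
\|R_q\|\le r_q^2,\qquad
\|\theta_q\|+\|T\theta_q\|\le\frac12+\sum_{i<q}C_0r_i\le1 .
\]
Indeed, these bounds pass from $q$ to $q+1$ by \eqref{eq:newR}, \eqref{eq:h0} and
\eqref{eq:rq}.

By \eqref{eq:rq} we have $r_{q+1}^6\La_{q+1}=C_0^4\,r_q^6\La_q$, and so
$\La_q\le C_0^{4q}\La_0r_q^{-6}$. Let $h_q=\theta_{q+1}-\theta_q$ and $0<\alpha<1/9$.
Interpolation between \eqref{eq:h0} and \eqref{eq:h1} yields
\[
\|h_q\|_{C^\alpha_{t,x}}+\|Th_q\|_{C^\alpha_{t,x}}
\les r_q^{1-\alpha}\,(r_q^{-2}\La_q)^\alpha
\les \La_0\,C_0^{4q}\,r_q^{1-9\alpha}.
\]
The right side is summable, since $r_q$ decays doubly exponentially. Hence $\theta_q$
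and $T\theta_q$ converge in $C^\alpha_{t,x}$ for every $\alpha<1/9$. Call the first
limit $\theta^{(n)}$. Comparing Fourier coefficients shows that the second is
$T\theta^{(n)}$. As $R_q\to0$ uniformly, we may pass to the limit in \eqref{eq:SS}.
Thus $\theta^{(n)}$ is a weak solution of \eqref{eq:AS}, supported in $J\times\T^d$,
with $\|\theta^{(n)}\|\le1$.

\subsection{Weak Convergence}

Let $\phi\in C_c^\infty(\R\times\T^d)$. We write each $h_q$ as a divergence using
\eqref{eq:h0}, and integrate by parts. Since $\La_q\ge2n$, this gives
\[
\Big|\iint(\theta^{(n)}-f_n)\,\phi\,dx\,dt\Big|
\le\sum_{q\ge0}\frac{C_0r_q}{\La_q}\,\|\nab\phi\|_{L^1}
\le\frac{\|\nab\phi\|_{L^1}}{4n}.
\]
So $\theta^{(n)}\to f$ in the sense of distributions. The sequence is bounded, so it
also converges weak-* in $L^\infty$. If we choose $f\ne0$, then $\theta^{(n)}\ne0$ for
large $n$.\qed

\section{Proof of Corollary~\ref{cor:h}}\label{sec:cor}

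A weak solution has constant mean, and this mean is zero if the solution has compact
support in time. Having mean zero at almost every time is a weak-* closed condition,
which gives one inclusion. Conversely, by Theorem~\ref{thm:d} the closure contains
every real $f\in C_c^\infty(I\times\T^d)$ of spatial mean zero. Cutting off in time and
mollifying shows that these functions are weak-* dense among bounded real functions of
spatial mean zero.\qed

\section{Concluding Discussion}

The exponent $1/9$ arises here for a different reason than in \cite{IV}. There it
reflects the removal of one component of the error per step. Here all components are
removed at once, which is why the dimension does not matter. The loss comes instead
from the bounds $\|u\|\le1$ and $\|\nab u\|\les\La$, which ignore both Galilean
invariance and the regularity already gained. Using that information leads back to
advective derivative estimates and to correctors which solve the linearized equation,
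as in \cite{GR,Zh}.

We have not treated the other results of \cite{IV}, on gluing smooth solutions and on
rigidity. Nor does our argument cover their remark on symbols which are smooth only
near finitely many directions, such as the magneto-geostrophic symbol, because the
spectrum of the corrector $\psi$ is not confined to those directions.

\end{document}
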